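\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def \Z {\mathbb Z}
\def \cF {{\cal F}}

\title{Constructing arbitrary lists of 2-factors via linkings: the generalized Oberwolfach problem with long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Oberwolfach problem asks for a decomposition of a complete graph, minus a $1$-factor if its order is even, into a prescribed list of $2$-factors. It contains the Oberwolfach and Hamilton-Waterloo problems, and it is known to be solvable beyond an unspecified order.

We solve it for every order and every list in which all cycles have length at least $1000$. The factors need not be uniform, their cycles may have any parities, and they may be pairwise non-isomorphic. The proof is elementary. It combines difference methods with a detachment argument that lets us prescribe the cycle lengths of each factor separately.
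\end{abstract}

\section{Introduction}

A \emph{$2$-factor} of a graph is a spanning $2$-regular subgraph, and a \emph{$2$-factorization} is a decomposition of the edge set into $2$-factors. A $2$-regular graph is determined up to isomorphism by its \emph{type}, the list $[\ell_1,\ldots,\ell_c]$ of its cycle lengths. It is \emph{uniform} if these lengths are all equal. We write $K_v^*$ for the complete graph $K_v$ if $v$ is odd, and for $K_v$ with a $1$-factor removed if $v$ is even.

Let $\cF=[F_1,\ldots,F_n]$ be a list of $2$-regular graphs of order $v$. The \emph{Generalized Oberwolfach Problem} GOP$(K_v^*;\cF)$ asks for a $2$-factorization of $K_v^*$ whose $i$-th factor is isomorphic to $F_i$. Counting degrees gives the necessary condition $n=\lfloor (v-1)/2\rfloor$. When only one type occurs in $\cF$, this is Ringel's \emph{Oberwolfach Problem}. When two types occur, it is the \emph{Hamilton-Waterloo Problem}. We refer to \cite{survey} for the history of all three.

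The case of a single uniform type is settled.

\begin{theorem}[\cite{AH85,ASSW,HS91,RW71}]\label{uniformOP}
If $\ell\geq3$ divides $v$ and $(v,\ell)\neq(6,3),(12,3)$, then $K_v^*$ has a $2$-factorization in which every cycle has length $\ell$.
\end{theorem}

The Oberwolfach Problem has also been settled for factors with two cycles \cite{T13}, for bipartite factors \cite{BD11,Hag85}, and for an infinite set of orders \cite{BS09}. Traetta \cite{T24} solved it when one cycle is longer than an explicit bound. That bound exceeds three times the number of remaining vertices and is exponential in the number of odd cycles.

Less is known when several types are present. The results of \cite{BD11,Hag85} apply to lists of bipartite factors under parity conditions on the multiplicities. Bryant \cite{B04} treats lists in which all but three factors are Hamilton cycles, and \cite{BDT19} treats uniform factors of odd order under arithmetic conditions. Even the problem HWP$(v;M,N;\alpha,\beta)$, which asks for $\alpha$ factors made of $M$-cycles and $\beta$ factors made of $N$-cycles, has resisted a full solution. Using row-sum matrices over generalized dihedral groups, Burgess, Danziger, Pastine and Traetta obtained the following.

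\begin{theorem}[\cite{BDPT}]\label{source}
Let $M,N>3$, let $g=\gcd(M,N)\geq3$, and let $v=4s\,\mathrm{lcm}(M,N)$ with $s\geq3$. Assume that $g$ is even if $s=4$, and that $(g,s)\neq(3,6)$. Then {\rm HWP}$(v;M,N;\alpha,\beta)$ has a solution whenever $\alpha+\beta=(v-2)/2$.
\end{theorem}

In another direction, Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} solved the Oberwolfach and Hamilton-Waterloo Problems for large orders. Keevash and Staden extended this to arbitrary lists.

\begin{theorem}[\cite{KS}]\label{KS}
There is a $v_0$ such that {\rm GOP}$(K_v^*;\cF)$ has a solution whenever $v\geq v_0$ and $\cF$ has $\lfloor(v-1)/2\rfloor$ members.
\end{theorem}

These asymptotic proofs rest on general existence theorems for designs and give no value of $v_0$. Hence they do not decide any specific instance. Our main result applies to arbitrary lists and to every order, provided that the cycles are long.

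\begin{theorem}\label{main}
Let $\cF$ be a list of $n$ two-regular graphs of order $v$, none of which has a cycle of length less than $1000$. Then {\rm GOP}$(K_v^*;\cF)$ has a solution if and only if $n=\lfloor(v-1)/2\rfloor$.
\end{theorem}

In particular, the Oberwolfach and Hamilton-Waterloo Problems are solvable for all such factors, whatever the multiplicities. For uniform factors we obtain the next statement. It shows that, for long cycles, none of the arithmetic restrictions in Theorem \ref{source} or in \cite{BDT19} is needed.

\begin{cor}
Let $M_1,\ldots,M_t\geq1000$ and $\alpha_1,\ldots,\alpha_t\geq1$. Then $K_v^*$ decomposes into $\alpha_i$ factors made of $M_i$-cycles, for $1\leq i\leq t$, if and only if every $M_i$ divides $v$ and $\sum\alpha_i=\lfloor(v-1)/2\rfloor$.
\end{cor}

Theorem \ref{main} says nothing about lists containing a shorter cycle, and we have not tried to optimize the constant.

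The proof splits a complete graph of order $6h$, with $v-6\leq 6h<v$, into three copies of a graph with six parts. In each copy we set aside a complete bipartite graph $K_{h,2h}$. Difference methods decompose the rest into $h$ systems of paths that all have the same ends and the same lengths. The edges of $K_{h,2h}$ then string these paths into cycles, and we show that this can be done differently in each factor. At most two factors and six vertices remain to be added.

Section \ref{sec:prelim} collects our tools and introduces linkings, which describe how the paths are strung together. In Section \ref{sec:link} we build linkings with prescribed cycle lengths. Section \ref{sec:X} contains the difference constructions, and Section \ref{sec:main} proves Theorem \ref{main}.

\section{Preliminary results}\label{sec:prelim}

Multigraphs may have loops. Every edge consists of two \emph{half-edges}, so a loop contributes $2$ to the degree of its vertex. An isolated vertex counts as a path, and a \emph{linear forest} is a graph whose components are paths.

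\subsection{Two known theorems}

As in \cite{BDPT}, we use a theorem of M.~Hall on abelian groups.

\begin{theorem}[\cite{Hall}]\label{hall}
If $x_1,\ldots,x_h\in\Z_h$ have sum $0$, then there are two orderings $a_1,\ldots,a_h$ and $d_1,\ldots,d_h$ of $\Z_h$ such that $a_i-d_i=x_i$ for every $i$.
\end{theorem}

The last few vertices will be added by the following special case of a theorem of Hilton and Johnson. It was applied to the Oberwolfach Problem in \cite{HJ} and \cite{T24}.

\begin{theorem}[{\cite[Theorem 6]{HJ}}]\label{HJ}
Let $r\geq1$ and $n=\lfloor(v-1)/2\rfloor$. Suppose that $K_{v-r}$ is decomposed into spanning subgraphs $G_1,\ldots,G_n$, together with a $1$-factor if $v$ is even. Suppose also that each $G_i$ has maximum degree at most $2$, and has at least one and at most $r$ path components. Then $K_v^*$ has a $2$-factorization whose $i$-th factor contains $G_i$ and has exactly one more cycle than $G_i$.
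\end{theorem}

\subsection{Linkings and their outlines}

The next lemma is an instance of the amalgamation-detachment method of Hilton \cite{Hi84} and Nash-Williams \cite{NW}. We include a proof of the form we need.

\begin{lemma}\label{split}
Let $G_1,\ldots,G_h$ be multigraphs with all degrees even, and let $u$ be a vertex of degree $2q\geq4$ in each of them. Suppose that the $2qh$ half-edges at $u$ are partitioned into classes of size $2q$. Then two half-edges of each $G_j$ can be moved from $u$ to a new vertex $u'$ so that
\begin{enumerate}
\item exactly two half-edges of each class are moved, and
\item the components of each $G_j$ keep their vertex sets, except that $u'$ joins the component of $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
An Euler tour splits the component of $u$ in $G_j$ into $q$ closed trails, each using two half-edges at $u$. Condition 2 holds if the two moved half-edges lie in different trails.

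Form a network as follows. The source is joined to each $G_j$ by an arc of capacity $2$, and $G_j$ is joined to each of its trails by an arc of capacity $1$. Each half-edge at $u$ gives an arc of capacity $1$ from its trail to its class. Each class is joined to the sink by an arc of capacity $2$. Sending $1/q$ along every half-edge gives a feasible flow that saturates all arcs at the source and at the sink. An integral flow of the same value selects the required half-edges.
\end{proof}

Let $P$ and $Z$ be disjoint sets with $|P|=h$ and $|Z|=2h$, and let $Z$ be partitioned into $h$ pairs, called \emph{beads}. A \emph{linking} is a subgraph of the complete bipartite graph $K_{P,Z}$ in which the vertices of $P$ have degree $2$ and those of $Z$ have degree $1$. Identifying the two vertices of each bead turns a linking into a union of cycles. The set of beads on one of these cycles is called a \emph{necklace}.

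Suppose now that the beads are partitioned into nonempty \emph{cells}. An \emph{outline} is a multigraph on the set of cells in which each cell $u$ has degree $2|u|$. Every outline has $h$ edges. We add multigraphs by adding their edge multiplicities.

\begin{theorem}\label{outline}
Let $\Gamma,\Gamma_1,\ldots,\Gamma_h$ be outlines with $\Gamma_1+\cdots+\Gamma_h=h\Gamma$. Then $K_{P,Z}$ decomposes into linkings $L_1,\ldots,L_h$ such that the necklaces of $L_j$ are the unions of the cells in the components of $\Gamma_j$.
\end{theorem}
\begin{proof}
Assign each edge of each $\Gamma_j$ to an edge of $\Gamma$ with the same ends, so that every edge of $\Gamma$ is used $h$ times. This defines an $h$-regular bipartite multigraph between $\{1,\ldots,h\}$ and $E(\Gamma)$. By K\"onig's theorem it has a $1$-factorization, whose factors we label by the elements of $P$. Thus every $p\in P$ labels one edge of each $\Gamma_j$, and the edges labelled $p$ form a copy of $\Gamma$.

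At a cell $u$ there are $2|u|$ half-edges of each label. Apply Lemma \ref{split} repeatedly, with the labels as classes, until every cell $u$ has been split into $|u|$ vertices. Name these vertices by the beads of $u$. Each $\Gamma_j$ has become a $2$-regular multigraph on the beads, and its cycles correspond to its original components.

Every bead now carries two half-edges of each index $j$ and two of each label $p$. These form a $2$-regular bipartite multigraph between indices and labels. Split it into two perfect matchings, and attach one matching to each vertex of the bead. Every vertex of $Z$ then carries one half-edge of each index and one of each label. To obtain $L_j$, replace each edge of index $j$ by a path of length two through its label.
\end{proof}

\section{Linkings with prescribed cycle lengths}\label{sec:link}

We now give each bead a positive integer \emph{weight}. The weight of a set of beads is the sum of the weights of its members.

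\begin{theorem}\label{link}
Let $h\geq333$, and let the $h$ beads have total weight $v\geq2000$. Suppose that $11m$ beads of weight $5$ and $11m$ beads of weight $7$ are declared \emph{regular}, where $\sigma=v-132m\leq468$. For $1\leq j\leq h$, let $[\ell_{j,1},\ell_{j,2},\ldots]$ be a list of integers that are at least $1000$ and have sum $v$.

Then $K_{P,Z}$ decomposes into linkings $L_1,\ldots,L_h$ such that the necklaces of $L_j$ have weights $\ell_{j,1},\ell_{j,2},\ldots$, and the first of them contains all the beads that are not regular.
\end{theorem}
\begin{proof}
Note that $12\leq m\leq h/22$. We construct outlines to which Theorem \ref{outline} applies.

\medskip\noindent\emph{The cells and the outline $\Gamma$.}
For each $i\in\Z_m$, use eleven regular beads of each weight to form five cells. The first, $u_i$, has six beads of each weight, so its weight is $72$. The other four are the \emph{tokens of index $i$}. They consist of one bead of weight $5$, four beads of weight $5$, one bead of weight $7$, and four beads of weight $7$, respectively. Their total weight is $60$. Put all remaining beads into $u_0$, which then has weight $72+\sigma$.

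In $\Gamma$, join $u_i$ to $u_{i+1}$ by two edges, and join each token of index $i$ to both $u_i$ and $u_{i+3}$ by one edge. Add loops to obtain an outline.

We call the pair $\{u_i,u_{i+1}\}$ \emph{gap $i$}. The twelve tokens of indices $i-2,i-1,i$ \emph{straddle} this gap, and their total weight is $180$. In each $\Gamma_j$, every gap will have $0$, $2$ or $4$ edges, and every token of index $i$ will be in one of three states:
\begin{itemize}
\item \emph{backward}: joined to $u_i$ by two edges;
\item \emph{forward}: joined to $u_{i+3}$ by two edges;
\item \emph{neutral}: joined to each of $u_i$ and $u_{i+3}$ by one edge.
\end{itemize}
For each index, either all four tokens will be neutral or none will be. Apart from loops, $u_i$ then has even degree at most $8+16=24\leq2|u_i|$. Hence every such choice is completed to an outline by adding loops.

\medskip\noindent\emph{Cuts.}
Every integer $x$ with $24\leq x\leq90$ can be written as $5a+7b$ with $0\leq a,b\leq15$. Indeed, take such a representation with $a\geq 0$ and $0\leq b\leq4$, and replace $(a,b)$ by $(a-7,b+5)$ if $a>15$. So we can fix a set $T_x$ of weight $x$ among the twelve tokens straddling a gap. For $90<x\leq156$, let $T_x$ be the complement of $T_{180-x}$. We use the same sets at every gap, up to translation of the indices.

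Each integer in $[24,132m+23]$ is uniquely of the form $132i+x$ with $0\leq i<m$ and $24\leq x\leq155$. To \emph{cut} at $132i+x$ means to put no edges in gap $i$, to force the tokens of $T_x$ backward, and to force the other tokens straddling gap $i$ forward.

Consider one of the given lists, say $[\ell_1,\ldots,\ell_c]$, and an integer $\xi\in[0,531]$. We cut at the positions
\[
p_1=24+\xi,\qquad p_k=p_{k-1}+\ell_k\quad(2\leq k\leq c).
\]
These positions are available, because
\[
p_c=24+\xi+v-\ell_1\leq 24+531+(132m+468)-1000=132m+23.
\]
Write $p_k=132i_k+x_k$, and put $i_{c+1}=i_1+m$ and $x_{c+1}=x_1$. Then
\begin{equation}\label{lengths}
132(i_{k+1}-i_k)+x_{k+1}-x_k=
\begin{cases}\ell_{k+1}&\text{if }k<c,\\ \ell_1-\sigma&\text{if }k=c.\end{cases}
\end{equation}
The right side is at least $532$, so $i_{k+1}-i_k\geq4$. In particular, no token straddles two cut gaps.

Give every uncut gap $2$ or $4$ edges, and choose the states of the unforced tokens in any permitted way. The resulting outline has $c$ components. Writing $d=i_{k+1}-i_k$, the $k$-th component consists of
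\begin{itemize}
\item the $d$ cells $u_{i_k+1},\ldots,u_{i_{k+1}}$;
\item all tokens of the $d-3$ indices $i_k+1,\ldots,i_{k+1}-3$;
\item the tokens forced forward at gap $i_k$ and those forced backward at gap $i_{k+1}$.
\end{itemize}
It contains $u_0$ precisely when $k=c$. Its weight is
\[
72d+60(d-3)+(180-x_k)+x_{k+1}=132d+x_{k+1}-x_k,
\]
plus $\sigma$ if $k=c$. By \eqref{lengths}, the components have the required weights, and $u_0$ lies in the one of weight $\ell_1$.

\medskip\noindent\emph{Spreading the cuts.}
For each $j$, choose $\xi=\xi_j$ independently and uniformly from the $532$ possible values. Since the cuts of one list are at least $1000$ apart, a given position is cut in $\Gamma_j$ with probability at most $1/532$.

Fix a token. It straddles three gaps. At each of them, and for each of the $66$ pairs $\{x,180-x\}$ with $24\leq x\leq89$, it belongs to exactly one of $T_x$ and $T_{180-x}$. Allowing also for $x=90$, at most $3\cdot67=201$ positions force it backward, and at most $201$ force it forward. A given gap is cut by $132$ positions. Thus each of the events
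\begin{quote}
a given token is forced backward in $\Gamma_j$;\\
a given token is forced forward in $\Gamma_j$;\\
a given gap is cut in $\Gamma_j$
\end{quote}
has probability at most $201/532<0.38$. By Hoeffding's inequality \cite{Hoe}, the probability that it occurs for at least $h/2$ values of $j$ is at most $e^{-2(0.12)^2h}=e^{-0.0288h}$. There are $9m$ such events to consider.

Moreover, the tokens of a given index are forced in every $\Gamma_j$ with probability at most $(396/532)^h<e^{-0.0288h}$. Since
\[
10m\,e^{-0.0288h}<\tfrac h2\,e^{-0.0288h}<1\qquad\text{for }h\geq333,
\]
we can fix the $\xi_j$ so that each of the $9m$ events occurs for fewer than $h/2$ values of $j$, and so that the tokens of each index are unforced for some $j$.

\medskip\noindent\emph{Completing the outlines.}
If a gap is cut in $a$ outlines, give it four edges in $a$ other outlines and two edges in the rest. If $h$ is odd, then for each index choose one outline in which its tokens are unforced, and make them neutral there. Choose the remaining states so that every token is backward exactly $\lfloor h/2\rfloor$ times and forward exactly $\lfloor h/2\rfloor$ times. All of this is possible by the choice of the $\xi_j$.

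Now $\sum\Gamma_j$ and $h\Gamma$ agree on all edges that are not loops. They have the same degrees, so they agree on loops too. Theorem \ref{outline} gives the result.
\end{proof}

\section{Difference constructions}\label{sec:X}

Throughout this section $h\geq333$. The \emph{difference} of an edge $\{x,y\}$ on $\Z_h$ is the integer $d\in[1,h/2]$ with $x-y=\pm d$. An edge of difference $h/2$ is a \emph{diameter}.

Let $\delta$ be the least prime that is at least $5$ and does not divide $h$. Then $4\delta<h/2-1$. This is clear if $\delta\leq13$. Otherwise, by Bertrand's postulate, $h$ is divisible by $35p$ for some prime $p>\delta/2$. Consider the matching
\[
W=\big\{\{-5,-4\},\ \{0,2\},\ \{1,4\},\ \{3,7\}\big\},
\]
whose differences are $1,2,3,4$. The matchings $W$ and $\delta W$ together have eight distinct differences, none equal to $8$.

\subsection{Two-factors from translates of a matching}

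The following lemma will supply the factors left over when their number is not divisible by three. It starts from the edges of difference $2$, as in the familiar way of finding a $2$-factor in the square of a cycle (compare \cite{B04}).

\begin{lemma}\label{tiles}
Let $\varepsilon\in\{1,\delta\}$, and let $\Z_h$ be partitioned into arithmetic progressions with step $\varepsilon$, each having at least six terms. There is a $2$-regular graph on $\Z_h$, consisting of exactly one edge from each translate of $\varepsilon W$, whose cycles have these progressions as their vertex sets. The last two terms of each progression are adjacent in it.
\end{lemma}
\begin{proof}
Since $\varepsilon$ is a unit, we may assume that $\varepsilon=1$. On the interval $\{0,\ldots,\ell-1\}$ take the edges
\[
\{i,i+2\}\ \ (0\leq i\leq\ell-3,\ i\neq3),\qquad \{0,3\},\qquad\{1,5\},\qquad\{\ell-2,\ell-1\}.
\]
They form the path $\ldots,4,2,0,3,1,5,7,\ldots$ closed by the last edge, which is an $\ell$-cycle. In the order listed, they lie in $W+i$, $W-1$, $W-2$ and $W+(\ell+3)$.

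Place a translate of this cycle on each interval. An interval starting at $a$ and having $\ell$ terms uses $W+s$ for $a-2\leq s\leq a+\ell-3$, except for $s=a+3$. That value is used by the preceding interval. Hence every translate of $W$ is used once.
\end{proof}

\subsection{A linear forest with one edge of each difference}

\begin{lemma}\label{forest}
There is a linear forest $\Phi$ with vertex set $\Z_h$ such that
\begin{enumerate}
\item $\Phi$ has exactly one edge of each difference $1,\ldots,\lfloor h/2\rfloor$;
\item $\Phi$ contains a translate of $W$ and a translate of $\delta W$;
\item $\Phi$ has six distinct isolated vertices $y_1,\ y_1+1,\ y_\delta,\ y_\delta+\delta,\ z,\ z'$;
\item the edge $\{y_8,y_8+8\}$ of difference $8$ is a component of $\Phi$;
\item at least $\lfloor h/2\rfloor-27$ components of $\Phi$ are single edges whose difference is not $8$, not $h/2$, and not a difference of $W$ or $\delta W$.
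\end{enumerate}
\end{lemma}
\begin{proof}
Consider Walecki's Hamilton path $0,1,-1,2,-2,\ldots$ on $\Z_h$. The ends of its $i$-th edge differ by $\pm i$ and have sum $0$ or $1$. For $1\leq d\leq h/2$, select the $d$-th edge if $d$ is odd and the $(h-d)$-th edge if $d$ is even. The selected edges form a graph $\Phi_0$ with one edge of each difference. It is a matching if $h$ is odd. If $h$ is even, it is a matching together with one disjoint path on three vertices, whose edges have differences $h/2-1$ and $h/2$.

Let $R$ be the union of $W$ and a vertex-disjoint translate of $\delta W$. Such a translate exists because $h>64$. Thus $R$ is a matching on $16$ vertices. Delete from $\Phi_0$ the eight edges whose differences occur in $R$, and add $R+t$, where $t$ is chosen as follows.

First, we require $R+t$ to avoid the edges of $\Phi_0$ with differences $1,\delta,2,8$, and the three-vertex path if it exists. These have at most $11$ vertices, so at most $176$ values of $t$ are excluded. The new graph then has maximum degree at most $2$.

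Any cycle in it alternates between $R+t$ and $\Phi_0$. It therefore contains at least two pairs of vertices of $R+t$ with sum $0$ or $1$. Each of the $120$ pairs of vertices of $R$ acquires such a sum for exactly two values of $t$. Hence at most $120$ further values of $t$ produce a cycle. As $176+120<h$, some $t$ gives a linear forest $\Phi$.

Properties 1, 2 and 4 are clear. The six vertices in property 3 are the ends of the deleted edges of differences $1$, $\delta$ and $2$. For property 5, discard from $\Phi_0$ the eight deleted edges, at most sixteen edges meeting $R+t$, the two edges of largest difference, and the edge of difference $8$.
\end{proof}

We fix such a forest $\Phi$, and call the components described in property 5 \emph{plain}.

\subsection{A graph with six parts}

Let $D,C,P,C',A,B$ be disjoint sets of size $h$, taken in this order. Let $X$ be the graph in which consecutive sets are completely joined, and each of the two \emph{end parts} $D$ and $B$ induces a complete graph. We regard $D$, $A$ and $B$ as copies of $\Z_h$, and put
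\[
Y=\{y_1,\ y_1+1,\ y_\delta,\ y_\delta+\delta,\ y_8\}.
\]

\begin{theorem}\label{X}
Let $v=6h+r\geq2000$ with $1\leq r\leq6$. For each $s\in\Z_h$, let $[\ell_{s,1},\ell_{s,2},\ldots]$ be a list of integers that are at least $1000$ and have sum $v$. There are $2$-regular graphs $H_s$ on $V(X)$, each with a distinguished cycle $Q_s$ and an edge $e_s$ of $Q_s$, such that the following hold.
\begin{enumerate}
\item The graphs $H_s-e_s$ decompose $X$. The edge $e_s$ joins $D$ to $B$ if $h$ is odd, and is a diameter of $D$ or $B$ if $h$ is even.
\item The cycle $Q_s$ has length $\ell_{s,1}-r$, and the other cycles of $H_s$ have lengths $\ell_{s,2},\ell_{s,3},\ldots$.
\item The graph $H_s$ induces $\Phi+s$ on each end part. In both end parts, $Q_s$ contains the translates by $s$ of all components of $\Phi$ that are not plain.
\item In $H_0$, all edges from $Y\subset D$ to vertices outside $D$ end in $C$, and they end at distinct vertices. The same holds for $Y\subset B$ and $A$.
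\item There is a vertex $c^*\in C$ that is adjacent to $y_8+s\in D$ in $H_s$ for every $s$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first build a linear forest $\Lambda$ on $V(X)\setminus P$. Place a copy of $\Phi$ on $D$ and another on $B$. If $h$ is odd, join the two copies of $z$ by an auxiliary edge, which is not an edge of $X$.

List each vertex of $D$ as many times as its present degree falls short of $2$. Since $\Phi$ has $\lfloor h/2\rfloor$ edges, the list has exactly $h$ entries. Join these entries to distinct vertices of $C$.

Let $x_1,\ldots,x_h$ be the corresponding list for $B$, arranged so that $x_h=z'$. Apply Theorem \ref{hall} to
\[
x_1,\ \ldots,\ x_{h-1},\ -(x_1+\cdots+x_{h-1}).
\]
We obtain an ordering $d_1,\ldots,d_h$ of $\Z_h$ for which the elements $x_i+d_i$ with $i<h$ are distinct. For every $i\leq h$, join $x_i\in B$ to $x_i+d_i\in A$.

At most one vertex of $A$ receives two edges. If such a vertex exists, it is joined to $z'$ and to some $x_i$ with $i<h$, and $x_i\neq z'$ because $d_i\neq d_h$. As $z'$ is isolated in $\Phi$, no cycle has been created.

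Finally, list each vertex of $A$ as many times as its degree falls short of $2$. This list also has $h$ entries, which we join to distinct vertices of $C'$. The resulting graph $\Lambda$ consists of $h$ paths, and their ends are precisely the vertices of $Z=C\cup C'$.

Let $\Lambda_s$ be obtained from $\Lambda$ by adding $s$ to the vertices of $D\cup A\cup B$ and fixing $Z$. The graphs $\Lambda_s$ cover each edge of $X-P$ once, except that the diameters of $D$ and $B$ are covered twice. If $h$ is odd, let $e_s$ be the auxiliary edge of $\Lambda_s$. If $h$ is even, let $e_s$ be the diameter of $\Lambda_s$ in $D$ for $0\leq s<h/2$, and its diameter in $B$ for $h/2\leq s<h$. In both cases the graphs $\Lambda_s-e_s$ decompose $X-P$.

The ends of each path of $\Lambda$ form a bead. Give this bead weight one more than the number of vertices of the path. The total weight is $6h$, and the same beads and weights arise from every $\Lambda_s$.

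A plain component in $D$ lies on a path with four vertices, so it gives a bead of weight $5$. With at most one exception, a plain component in $B$ lies on a path with six vertices and gives a bead of weight $7$. Put
\[
m=\left\lfloor\frac{\lfloor h/2\rfloor-28}{11}\right\rfloor,
\]
and declare $11m$ of these beads of each weight regular. Add $r$ to the weight of one bead that is not regular. The total weight is now $v$, and
\[
v-132m\leq 6h+6-12\big(\lfloor h/2\rfloor-38\big)\leq468.
\]

Theorem \ref{link} decomposes $K_{P,Z}$ into linkings $L_s$ for the given lists. Set $H_s=\Lambda_s\cup L_s$, and let $Q_s$ be the cycle through the beads that are not regular. Each cycle of $H_s$ has as many vertices in $P$ as it has beads. Its length is therefore the weight of its necklace, less $r$ in the case of $Q_s$.

This proves properties 1--3. Property 4 holds because $z,z'\notin Y$, and property 5 holds because $C$ is fixed by the translations.
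\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:main}

We restate the main result before proving it.

\medskip\noindent
\textbf{Theorem \ref{main}.}
\emph{Let $\cF$ be a list of $n$ two-regular graphs of order $v$, none of which has a cycle of length less than $1000$. Then {\rm GOP}$(K_v^*;\cF)$ has a solution if and only if $n=\lfloor(v-1)/2\rfloor$.}

\begin{proof}
Only sufficiency needs proof. If $v<2000$, then every member of $\cF$ is a $v$-cycle, and Theorem \ref{uniformOP} applies. So assume that $v\geq2000$, and write
\[
n=3h+\kappa\quad(\kappa\in\{0,1,2\}),\qquad r=v-6h.
\]
Then $h\geq333$. Also $r=2\kappa+1$ if $v$ is odd, and $r=2\kappa+2$ if $v$ is even.

Fix an ordering of the cycle lengths of each member of $\cF$. Its \emph{reduced type} is obtained by subtracting $r$ from the first length. Divide $\cF$ into three lists of size $h$ and $\kappa$ \emph{extra} members. Assign distinct multipliers $\varepsilon\in\{1,\delta\}$ to the extra members.

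\medskip\noindent\emph{Step 1: three copies of $X$.}
Let $U$ be the disjoint union of sets $V_j$ of size $h$, for $j\in\Z_6$. For $i=0,2,4$, place a copy of $X$ on $U$ with
\[
(D,C,P,C',A,B)=(V_i,\ V_{i+1},\ V_{i+5},\ V_{i+2},\ V_{i+4},\ V_{i+3}).
\]
Each pair of parts is consecutive in exactly one copy, and each part is an end part in exactly one copy. So the three copies decompose the complete graph on $U$.

Apply Theorem \ref{X} to each copy, using one of the three lists of size $h$. We label $V_j$ by $\Z_h$ according to its role as an end part. In the copy where $V_j$ is an end part, the part next to it ($C$ or $A$) is placed on $V_{j+1}$. We are free to choose the bijection used for this placement, and we do so in Step 3.

\medskip\noindent\emph{Step 2: pieces of the extra factors.}
Consider an extra member with multiplier $\varepsilon$. Partition $\Z_{6h}$ into consecutive arcs whose sizes form its reduced type. Rotate this partition so that no arc starts at a point congruent modulo $h$ to one of $-9,\ldots,9$. Each arc rules out $6\cdot19=114$ rotations, and there are at most $6h/994$ arcs, so this is possible.

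For $0\leq p<h$, identify $jh+p\in\Z_{6h}$ with the vertex $y_\varepsilon+\varepsilon(p+2)$ of $V_j$. The arcs, divided at the multiples of $h$, partition each $V_j$ into progressions with step $\varepsilon$ and at least ten terms. Let $S_j^\varepsilon$ be the $2$-regular graph on $V_j$ given by Lemma \ref{tiles}. Its last cycle contains the edge
\[
f_j^\varepsilon=\{y_\varepsilon,\ y_\varepsilon+\varepsilon\}.
\]
Choose an edge $g_j^\varepsilon\neq f_j^\varepsilon$ in its first cycle that avoids $y_8$ and, if $\kappa=2$, is disjoint from the edge chosen for the other multiplier. At most seven edges of that cycle are forbidden, so such a choice exists.

The last cycle of $S_j^\varepsilon$ and the first cycle of $S_{j+1}^\varepsilon$ belong to the same arc. Suppose that, for each $j$, we replace $f_j^\varepsilon$ and $g_{j+1}^\varepsilon$ by a matching between their ends. This merges the cycles within each arc, and gives a $2$-factor on $U$ of the required reduced type. The next step makes such matchings available.

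\medskip\noindent\emph{Step 3: switches.}
Treat the pairs $(j,\varepsilon)$ in turn, working in the copy of $X$ in which $V_j$ is an end part. The cycle $Q_0$ contains $y=y_\varepsilon$ and $y'=y_\varepsilon+\varepsilon$ of $V_j$. Orient it, and let $x$ and $x'$ be the predecessors of $y$ and $y'$. Replace the edges $xy$ and $x'y'$ by $xx'$ and $yy'$. This reverses a segment of $Q_0$, so $Q_0$ remains a cycle on the same vertices.

The vertices $y$ and $y'$ are isolated in $\Phi$, and earlier switches have not changed the edges at them. By Theorem \ref{X}(4), the vertices $x$ and $x'$ lie in the part next to $V_j$. They are distinct from each other, from the vertices used for the other multiplier, and from $c^*$.

We can therefore choose the placement of that part on $V_{j+1}$ so that $xx'=g_{j+1}^\varepsilon$ for each multiplier in use. For even $j$ we also require that $c^*$ be placed on $y_8\in V_{j+1}$.

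Let $S^\varepsilon$ be obtained from $\bigcup_jS_j^\varepsilon$ by replacing each pair $f_j^\varepsilon,g_{j+1}^\varepsilon$ with the corresponding released edges $xy,x'y'$. By Step 2, $S^\varepsilon$ has the required reduced type.

\medskip\noindent\emph{Step 4: deleting edges.}
From each $H_s$, as modified in Step 3, delete $e_s$. In each end part $V_j$, the forest $\Phi+s$ contains a translate of $\varepsilon W$. Delete from $H_s$ the unique edge of $S_j^\varepsilon$ in this translate, for both end parts and for each multiplier in use.

In this way every edge of every $S_j^\varepsilon$ is removed from the graph that originally contained it. The edges $f_j^\varepsilon$ and $g_j^\varepsilon$ have been placed in graphs $H_0$ by the switches, and the others lie in $S^\varepsilon$. Hence the $3h$ graphs that remain from the $H_s$, together with the $\kappa$ graphs $S^\varepsilon$, decompose the complete graph on $U$.

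If $v$ is even, we delete one more edge from each $H_s$, so that these edges form a $1$-factor on $U$.
\begin{itemize}
\item If $h$ is even, delete the one diameter remaining in an end part of $H_s$. The deleted edges are all the diameters of the six parts.
\item If $h$ is odd, then $8$ is a unit of $\Z_h$. For $0\leq i\leq h-2$, delete from $H_{8i}$ the edge $\{y_8+8i,\ y_8+8i+8\}$, taken in $D$ when $i$ is even and in $B$ when $i$ is odd. These edges form a matching that covers the end parts except for $y_8-8\in D$ and $y_8\in B$. From $H_{-8}$ delete the edge joining $y_8-8\in D$ to $c^*$. Here $D=V_j$ with $j$ even, and $c^*$ is the vertex $y_8$ of $V_{j+1}$, which plays the role of $B$ in another copy. So the three copies together give a $1$-factor.
\end{itemize}

In all, exactly $r$ distinct edges have been deleted from each $H_s$. By Theorem \ref{X} they all lay on $Q_s$, and none was removed by a switch. What remains of $H_s$ thus consists of $r$ paths and of cycles of lengths $\ell_{s,2},\ell_{s,3},\ldots$.

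\medskip\noindent\emph{Step 5: the last $r$ vertices.}
In each $S^\varepsilon$, take the cycle whose length was reduced by $r$, and choose one of its edges lying inside a part. Return this edge to the graph $H_s$ from which it was deleted. Then $S^\varepsilon$ has exactly one path component. Each of the other $3h$ graphs has at most $r$ path components, and it has at least one because $e_s$ is still missing.

We now have a decomposition of the complete graph on $U$ into $n$ spanning subgraphs of maximum degree at most $2$, together with a $1$-factor if $v$ is even. Each subgraph has between $1$ and $r$ path components. Its cycles have exactly the lengths required by the corresponding member of $\cF$, with the first length omitted.

Theorem \ref{HJ} extends this decomposition to a $2$-factorization of $K_v^*$ in which each factor gains exactly one cycle. That cycle covers all the remaining vertices, so it has the omitted length. This solves GOP$(K_v^*;\cF)$.
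\end{proof}

\end{document}
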